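\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\fib}{fib}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
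\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mm}{/\!\!/}

\title{A short proof of stratification for homotopical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Castellana, Heard, and Valenzuela that the modules over the cochains on a $p$-local compact group are stratified and costratified. It rests on a descent theorem in which the indecomposability of a local cohomology object replaces Quillen's stratification theorem. The proof uses no transfers and no Steenrod operations, does not presuppose the case of finite or elementary abelian groups, and places no condition on the Sylow subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

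Much of the modular representation theory of a finite group $G$ is governed by its cohomology ring. Benson, Iyengar, and Krause made this precise through their notions of stratification and costratification \cite{BIK08,BIK11a,BIK12}, with which they classified the localizing tensor ideals of the stable module category of $G$, and their colocalizing counterparts, by sets of homogeneous prime ideals \cite{BIK11b,BIK12}. Replacing representations by modules over the cochains on $BG$ gives a question that makes sense for other classifying spaces, and Benson and Greenlees studied it for compact Lie groups \cite{BG14}.

Finite groups, compact Lie groups, and $p$-compact groups are all modeled at the prime $p$ by the $p$-local compact groups of Broto, Levi, and Oliver \cite{BLO07}. Such an object $\cG=(S,\cF,\cL)$ has a discrete $p$-toral Sylow subgroup $S$, a saturated fusion system $\cF$, a centric linking system $\cL$, and a classifying space $B\cG=|\cL|^{\wedge}_p$. This paper gives a new proof of the following result.

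\begin{thm*}[Theorem~\ref{thm:main}]
Let $\cG$ be a $p$-local compact group and $k$ a field of characteristic $p$. Then $H^*(B\cG,k)$ is Noetherian, and $\Mod_{C^*(B\cG,k)}$ is canonically stratified and costratified.
\end{thm*}

For $k=\F_p$ and $S$ geometric, that is, a discrete approximation of a $p$-toral Lie group, this is the main theorem of Barthel, Castellana, Heard, and Valenzuela \cite{BCHV19}. Castellana and G\'omez \cite{CG26a,CG26b} recently removed the condition on $S$ by extending Chouinard's theorem to all discrete $p$-toral groups. Our contribution is thus the proof rather than the statement.

\subsection*{Summary of results and methods}

As in all of the work just mentioned, we descend from elementary abelian $p$-groups. The descent theorems of \cite{BCHV19,BCHV22} require a condition called Quillen lifting, which relates the various primes lying over a given one. It is verified by means of an $F$-isomorphism theorem and a strong Quillen stratification, which in turn rely on the theories of Lannes and Rector. The general theorems of \cite{BCHS23,BHSZ24} are expressed in terms of the Balmer or the homological spectrum, which then has to be compared with the Zariski spectrum. Our main observation is that two finiteness conditions make this step unnecessary.

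\begin{thm*}[Theorem~\ref{thm:descent}]
Let $R\to A_j$ be finitely many maps of commutative ring spectra such that $R$ lies in the thick subcategory of $\Mod_R$ generated by the $A_j$, and each $\pi_*A_j$ is a Noetherian $\pi_*R$-module. If every $\Mod_{A_j}$ is canonically costratified, then $\Mod_R$ is canonically stratified and costratified.
\end{thm*}

The reason is that two primes over $\fp$ giving rise to different localizing subcategories of $\Mod_R$ would split the object $\Gamma_{\fp}R$, which is indecomposable. This is in the spirit of Carlson's theorem that an indecomposable module has connected variety \cite{Car84}; related connectedness results for Balmer spectra are due to Sanders \cite{San25}.

Both conditions can be read off from a cell decomposition of the nerve $|\cL|$.

\begin{thm*}[Theorem~\ref{thm:finite}]
There are finitely many maps $BE_j\to B\cG$, with $E_j$ an elementary abelian $p$-group, such that $C^*(B\cG,k)$ lies in the thick subcategory generated by the $C^*(BE_j,k)$ and each $H^*(BE_j,k)$ is a Noetherian $H^*(B\cG,k)$-module.
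\end{thm*}

This replaces the other half of the argument in \cite{BCHV19}, which uses Gonzalez's finite approximations and stable elements theorem, Ragnarsson's transfer, phantom maps, and the finite generation theorem of Dwyer and Wilkerson. We also include a proof for elementary abelian groups, a case that is quoted there. Apart from standard algebra and topology, we use only the formal properties of local cohomology recalled in Section~\ref{sec:recollections} and the four basic facts about linking systems listed in Theorem~\ref{thm:linking}. The sources of the individual techniques are named where they occur.

\subsection*{Outline of the document}

Section~\ref{sec:recollections} reviews local cohomology, and Section~\ref{sec:descent} proves the descent theorem. Its two finiteness conditions are checked for homotopical groups in Section~\ref{sec:groups}. Section~\ref{sec:strat} treats elementary abelian groups and concludes.

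\subsection*{Conventions}

We use the language of stable $\infty$-categories. A commutative ring spectrum $R$ is an $\mathbb{E}_\infty$-ring, and it is Noetherian if $\pi_*R$ is. Discrete rings and modules are graded, and their elements and ideals are homogeneous. We write $\Thick$, $\Loc$, and $\Coloc$ for the thick, localizing, and colocalizing subcategory generated by a collection of objects. Since $\Mod_R=\Loc(R)$, all $R$-modules $M,N$ satisfy
\[
M\otimes_RN\in\Loc(N)\quad\text{and}\quad\Hom_R(M,N)\in\Coloc(N).
\]
We use this without comment, along with the fact that an exact functor preserving sums (respectively products) preserves the relation $M\in\Loc(N)$ (respectively $M\in\Coloc(N)$).

A field $k$ of characteristic $p$ is fixed throughout. We abbreviate $C^*(X)=F(\Sigma^\infty_+X,Hk)$ and $H^*(X)=\pi_{-*}C^*(X)$. The letter $E$ always denotes an elementary abelian $p$-group, and $\mu_p\subset S^1$ is the group of $p$-th roots of unity.

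\section{Recollections on local cohomology and stratifications}\label{sec:recollections}

Let $R$ be a Noetherian commutative ring spectrum and $\fp\in\Spec^h(\pi_*R)$. The localization $R_{\fp}$ is a commutative $R$-algebra with homotopy $(\pi_*R)_{\fp}$. Choose elements $y=(y_1,\ldots,y_d)$ of $\pi_*R$ such that the ideal they generate in $\pi_*R_{\fp}$ has the maximal ideal as its radical. Writing $R\mm y_i$ for the cofiber of $y_i\colon\Sigma^{|y_i|}R\to R$, set
\begin{equation}\label{eq:koszul}
\Gamma_{\fp}R=R_{\fp}\otimes_R\bigotimes_i\fib(R\to R[y_i^{-1}])\quad\text{and}\quad R_{\fp}\mm y=R_{\fp}\otimes_R\bigotimes_iR\mm y_i.
\end{equation}
Up to equivalence, $\Gamma_{\fp}R$ is independent of $y$. It defines the local cohomology and local homology functors $\Gamma_{\fp}=\Gamma_{\fp}R\otimes_R-$ and $\Lambda^{\fp}=\Hom_R(\Gamma_{\fp}R,-)$. Each of them is naturally equivalent to the identity on its essential image. The image $\Gamma_{\fp}\Mod_R$ consists of the modules whose homotopy is $\fp$-local and $\fp$-power torsion, and
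\begin{equation}\label{eq:generators}
\Gamma_{\fp}\Mod_R=\Loc(\Gamma_{\fp}R)=\Loc(R_{\fp}\mm y).
\end{equation}
For these facts see \cite[Secs.~4--8]{BIK08}, \cite[Secs.~2--3]{BIK11a}, and \cite[Secs.~4 and 8]{BIK12}.

\begin{defn}\label{defn:strat}
The category $\Mod_R$ is canonically stratified if every $\Gamma_{\fp}\Mod_R$ is a minimal non-zero localizing subcategory. It is canonically costratified if every $\Lambda^{\fp}\Mod_R$ is a minimal non-zero colocalizing subcategory.
\end{defn}

The usual definitions also ask for the local to global principles, which say that $\Loc(M)$ is generated by the $\Gamma_{\fp}M$ and $\Coloc(M)$ by the $\Lambda^{\fp}M$. These hold for every Noetherian $R$ by \cite[Thm.~7.2]{BIK11a} and \cite[Rem.~8.8]{BIK12}.

We need one base-change formula, a version of \cite[Cor.~7.10]{BIK12}.

\begin{lem}\label{lem:basechange}
Let $R\to A$ be a map of Noetherian commutative ring spectra with $\pi_*A$ finitely generated as a $\pi_*R$-module. Then
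\[
A\otimes_R\Gamma_{\fp}R\simeq\bigoplus_{\fq}A_{\fq}\otimes_R\Gamma_{\fp}R\quad\text{and}\quad A_{\fq}\otimes_R\Gamma_{\fp}R\simeq\Gamma_{\fq}A,
\]
where $\fq$ runs through the finitely many primes of $\pi_*A$ over $\fp$.
\end{lem}
\begin{proof}
For $n\ge1$, the graded ring $(\pi_*A)_{\fp}/\fp^n(\pi_*A)_{\fp}$ is Artinian and its primes are the $\fq$, so it is the product of its localizations at them. The homotopy of $A\otimes_R\Gamma_{\fp}R$ is a union of modules over these rings, hence is the sum of its localizations at the $\fq$. This gives the first equivalence. The second follows from \eqref{eq:koszul}, because the ideal generated by $\fp$ in $\pi_*A_{\fq}$ has the maximal ideal as its radical.
\end{proof}

\section{Minimal modules and descent}\label{sec:descent}

In this section we express costratification as a property of individual modules that survives restriction of scalars, and then prove the descent theorem.

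\subsection{Minimal modules}

\begin{defn}
An $R$-module $K\not\simeq0$ is minimal if, whenever $\Hom_R(K,N)\not\simeq0$, we have $\Hom_R(K,N')\in\Coloc(N)$ for all $R$-modules $N'$.
\end{defn}

\begin{lem}\label{lem:minimal}
Let $K$ be a minimal $R$-module.
\begin{enumerate}
\item If $K\otimes_RM\not\simeq0$, then $K\in\Loc(M)$.
\item If $\Loc(K')=\Loc(K)$, then $K'$ is minimal.
\item For any map $Q\to R$ of commutative ring spectra, $K$ is minimal as a $Q$-module.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Bousfield localization gives a cofiber sequence $M'\to K\to N$ with $M'\in\Loc(M)$ and $\Hom_R(M,N)\simeq0$. Suppose that $\Hom_R(K,N)\not\simeq0$. Then $\Hom_R(K,K\otimes_RM)$ lies in $\Coloc(N)$ and so is killed by $\Hom_R(M,-)$. By adjunction the identity of $K\otimes_RM$ is null, contrary to assumption. Thus $\Hom_R(K,N)\simeq0$, and $K$ is a retract of $M'$.

(2) For each $N$, the subcategory $\Coloc(\Hom_R(K,N))$ depends only on $\Loc(K)$.

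(3) For a $Q$-module $N$ we have $\Hom_Q(K,N)\simeq\Hom_R(K,\Hom_Q(R,N))$. If this is non-zero, then each $R$-module $\Hom_Q(K,N')$ lies in $\Coloc(\Hom_Q(R,N))$. Its restriction to $Q$ therefore lies in $\Coloc(N)$.
\end{proof}

The next lemma takes the place of Quillen stratification. The module $I$ in its proof is the familiar lift of an injective hull, as in \cite[Sec.~5]{BIK12}.

\begin{lem}\label{lem:indecomposable}
If $R$ is Noetherian, then $\Gamma_{\fp}R$ is non-zero and indecomposable for every $\fp$.
\end{lem}
\begin{proof}
The injective hull $I_{\fp}$ of $\pi_*R/\fp$ is indecomposable, $\fp$-local, and $\fp$-power torsion, and its shifts cogenerate the $\fp$-local $\pi_*R$-modules. By Brown representability there is an $R$-module $I$ with
\[
\pi_*\Hom_R(M,I)\cong\Hom_{\pi_*R}(\pi_*M,I_{\fp})
\]
for all $M$. As $\pi_*I\cong I_{\fp}$, it is a non-zero object of $\Gamma_{\fp}\Mod_R$, so $e=\Gamma_{\fp}R$ is non-zero.

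Suppose that $e\simeq e_1\oplus e_2$. The projection onto $e_1$ induces an idempotent $\epsilon_M$ of $M\simeq e\otimes_RM$, natural in $M\in\Gamma_{\fp}\Mod_R$, with image $e_1\otimes_RM$. Since $\pi_*I$ is indecomposable, one of the $e_i\otimes_RI$ vanishes. Say it is the first, so that $\epsilon_I=0$. Any map $g$ from $e$ to a shift of $I$ then satisfies $g\epsilon_e=0$ by naturality. The image of $\epsilon_e$ is $e_1\otimes_Re\simeq e_1$, so $\Hom_R(e_1,I)\simeq0$ and hence $e_1\simeq0$.
\end{proof}

The last assertion of the following corollary is also a case of \cite[Thm.~9.7]{BIK12}.

\begin{cor}\label{cor:criterion}
Let $R$ be Noetherian. Then $\Mod_R$ is canonically costratified if and only if every $\Gamma_{\fp}R$ is minimal. In this case it is also canonically stratified.
\end{cor}
\begin{proof}
Minimality of $\Gamma_{\fp}R$ says that $\Lambda^{\fp}N\not\simeq0$ implies $\Lambda^{\fp}\Mod_R\subseteq\Coloc(N)$. Since $\Lambda^{\fp}N\in\Coloc(N)$, it is enough to require this for $N\in\Lambda^{\fp}\Mod_R$. This subcategory contains $\Hom_R(\Gamma_{\fp}R,\Gamma_{\fp}R)\not\simeq0$, so we arrive at the condition of Definition~\ref{defn:strat}. If it holds and $0\not\simeq M\in\Gamma_{\fp}\Mod_R$, then $\Gamma_{\fp}R\in\Loc(M)$ by Lemma~\ref{lem:minimal}(1), so $M$ generates $\Gamma_{\fp}\Mod_R$.
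\end{proof}

\subsection{Descent for stratification and costratification}

\begin{thm}\label{thm:descent}
Let $R\to A_j$ be finitely many maps of commutative ring spectra such that
\begin{enumerate}
\item $R$ lies in the thick subcategory of $\Mod_R$ generated by the $A_j$, and
\item each $\pi_*A_j$ is a Noetherian $\pi_*R$-module.
\end{enumerate}
Then $R$ is Noetherian. If every $\Mod_{A_j}$ is canonically costratified, then $\Mod_R$ is canonically stratified and costratified.
\end{thm}
\begin{proof}
The $R$-modules with Noetherian homotopy form a thick subcategory, which contains $R$ by (1) and (2). Now fix $\fp$ and put $e=\Gamma_{\fp}R$. By Corollary~\ref{cor:criterion}, we must show that $e$ is minimal.

Let $B_1,\ldots,B_n$ be the localizations of the $A_j$ at the primes over $\fp$, and set $K_i=B_i\otimes_Re$. By Lemma~\ref{lem:basechange}, each $K_i$ has the form $\Gamma_{\fq}A_j$. It is therefore minimal over $A_j$, and so over $R$ by Lemma~\ref{lem:minimal}(3). Tensoring (1) with $e$ and using Lemma~\ref{lem:basechange} again, we find
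\[
e\in\Thick(K_1,\ldots,K_n).
\]
In particular $n\ge1$. Let $U$ be the sum of those $K_i$ that lie in $\Loc(K_1)$, and let $V$ be the sum of the others. Lemma~\ref{lem:minimal}(1) gives $K_1\otimes_RV\simeq0$, and hence $U\otimes_RV\simeq0$.

Next, $B_i\otimes_RK_l\simeq B_i\otimes_Re\otimes_RK_l\simeq K_i\otimes_RK_l$ for all $i$ and $l$, so that
\[
\Hom_R(K_l,K_i)\simeq\Hom_{B_i}(K_i\otimes_RK_l,K_i).
\]
It follows that $\Hom_R(U,V)\simeq0\simeq\Hom_R(V,U)$. Consequently, the modules $U'\oplus V'$ with $U'\in\Thick(U)$ and $V'\in\Thick(V)$ form a thick subcategory, and this subcategory contains $e$. By Lemma~\ref{lem:indecomposable}, either $e\in\Thick(U)$ or $e\in\Thick(V)$. The latter would give $K_1\simeq K_1\otimes_Re\simeq0$. Thus $e\in\Loc(K_1)$, so $\Loc(e)=\Loc(K_1)$, and $e$ is minimal by Lemma~\ref{lem:minimal}(2).
\end{proof}

\section{Homotopical groups}\label{sec:groups}

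In this section we check conditions (1) and (2) of Theorem~\ref{thm:descent} for $C^*(B\cG)$. We cut $|\cL|$ into finitely many cells, treat a single cell, and then glue.

Call a discrete group $G$ virtually discrete $p$-toral if it has a subgroup $T\cong(\Z/p^\infty)^r$ of finite index. Being divisible, $T$ is then normal. Such groups are locally finite, and their subgroups are again virtually discrete $p$-toral.

\subsection{A cell decomposition of the nerve}

Let $\cG=(S,\cF,\cL)$ be a $p$-local compact group \cite[Def.~4.2]{BLO07}. The objects of $\cL$ are certain subgroups $P\le S$. Each is an extension of a finite $p$-group by a normal subgroup $(\Z/p^\infty)^r$ and comes with an embedding $P\le\Aut_{\cL}(P)$. Beyond this, we only need the following facts.

\begin{thm}[Broto--Levi--Oliver, Junod--Levi--Libman]\label{thm:linking}\leavevmode
\begin{enumerate}
\item The space $|\cL|$ is $p$-good, so that $C^*(B\cG)\simeq C^*(|\cL|)$.
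\item There is a full subcategory $\cL^\bullet\subseteq\cL$ with finitely many isomorphism classes of objects such that $|\cL^\bullet|\simeq|\cL|$.
\item The action of $P'$ on $\Mor_{\cL}(P,P')$ by composition has finitely many orbits.
\item Every morphism of $\cL$ is both a monomorphism and an epimorphism.
\end{enumerate}
\end{thm}

Part (1) is \cite[Prop.~4.4]{BLO07}, and (2) is \cite[Lem.~3.2 and Prop.~4.5]{BLO07}. The axioms of a linking system identify the orbit set in (3) with $\Inn(P')\backslash\Hom_{\cF}(P,P')$, which is finite by \cite[Lem.~2.5]{BLO07}. Part (4) is \cite[Cor.~1.8]{JLL12}.

The next result is a form of the normalizer decomposition of Belmont, Castellana, Grbi\'c, Lesh, and Strumila \cite[Sec.~3]{BCG23}, which builds on work of S{\l}omi\'nska \cite{Slo91} and Libman \cite{Lib06}. The version we need is formal.

\begin{prop}\label{prop:cells}
The space $|\cL|$ is equivalent to the realization of a semisimplicial space $X_\bullet$ such that $\coprod_nX_n$ is a finite disjoint union of classifying spaces of virtually discrete $p$-toral groups and all face maps are injective on fundamental groups.
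\end{prop}
\begin{proof}
Write $\cC=\cL^\bullet$, and let $\cC_n$ be the groupoid of strings $P_0\to\cdots\to P_n$ in $\cC$. The nerves of the $\cC_n$ form a bisimplicial set. Its $m$-th level in the other direction is the nerve of the category of strings of $m$ isomorphisms, which is equivalent to $\cC$ via the constant strings. Hence $[n]\mapsto|\cC_n|$ has realization $|\cC|\simeq|\cL|$.

Every endomorphism $f$ in $\cC$ is invertible: by (3) we have $f^{a+b}=uf^a$ with $u$ invertible and $b>0$, and then $f^b=u$ by (4). So a composite of non-invertible arrows is non-invertible, and the components of $|\cC_n|$ given by strings of non-invertible arrows form a semisimplicial space $X_\bullet$. Inserting identities gives equivalences $\coprod_{[n]\twoheadrightarrow[m]}X_m\simeq|\cC_n|$. In other words, $|\cC_\bullet|$ is obtained from $X_\bullet$ by freely adding degeneracies, so the two have the same realization.

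The objects in a string of non-invertible arrows are pairwise non-isomorphic, so (2) bounds its length. Normalizing the arrows from left to right by (3), we see that there are finitely many such strings up to isomorphism. By (4), the automorphism group of a string injects into each $\Aut_{\cL}(P_i)$, and this group contains $P_i$ with finite index by (3). The remaining claims follow.
\end{proof}

\subsection{Virtually discrete $p$-toral groups}

We first reduce to finite groups by means of the ghost lemma.

\begin{lem}\label{lem:split}
A virtually discrete $p$-toral group $G$ has a finite subgroup $G'$ such that $C^*(BG)$ is a retract of $C^*(BG')$ as a $C^*(BG)$-module.
\end{lem}
\begin{proof}
Let $T\cong(\Z/p^\infty)^r$ have finite index in $G$, and choose a finite subgroup $G_0$ mapping onto $G/T$. The subgroups $T_n=\{t\in T\mid t^{p^n}\in G_0\}$ are finite and normal in $G$, and $G_n=T_nG_0$ maps onto $G/T$ with kernel $T_n$. We show that $G'=G_r$ works.

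Let $Y$ be the fiberwise $p$-completion of $BG\to B(G/T)$, so that $C^*(Y)\simeq C^*(BG)$. The fiber $F_n$ of $f_n\colon BG_n\to Y$ is that of $BT_n\to BT^{\wedge}_p$, namely
\[
F_n\simeq\Omega\bigl(B(T/T_n)^{\wedge}_p\bigr)\simeq K(\Z_p^r,1).
\]
Its cohomology is an exterior algebra on $r$ classes of degree one. The map $T/T_n\to T/T_{n+1}$ is the quotient by the elements of order dividing $p$, hence is isomorphic to multiplication by $p$. So $F_n\to F_{n+1}$ is zero on reduced cohomology.

We now work in the category of functors $Y\to\Mod_{Hk}$, with its pointwise $t$-structure. Let $C_n$ be the cofiber of the unit $k\to(f_n)_*k$. Its values are the reduced cochains of $F_n$. Thus $C_n$ has cohomology only in degrees $1,\ldots,r$, and the restriction map $C_n\to C_{n-1}$ is zero on cohomology. The composite $\tau^{\le n}C_n\to C_n\to C_{n-1}$ therefore factors through $\tau^{\le n-1}C_{n-1}$. By iteration, $C_r\simeq\tau^{\le r}C_r\to C_0$ factors through $\tau^{\le0}C_0\simeq0$. The boundary map $C_r\to\Sigma k$ factors through this null map, so $k$ is a retract of $(f_r)_*k$. Taking limits over $Y$ gives the required retraction of $C^*(Y)$-modules.
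\end{proof}

For finite groups the next argument is Quillen's \cite{Qui71}, in the form used in \cite[Thm.~3.1]{BG14}. Castellana and G\'omez \cite[Sec.~3]{CG26b} apply it uniformly to all finite subgroups of $G$; by Lemma~\ref{lem:split}, one subgroup is enough.

\begin{prop}\label{prop:chouinard}
If $G$ is virtually discrete $p$-toral, then $C^*(BG)\in\Thick(C^*(BE)\mid E\le G)$ in $\Mod_{C^*(BG)}$. In particular, a class $x\in H^{2i}(BG)$ that restricts to zero on every $E\le G$ is nilpotent.
\end{prop}
\begin{proof}
For the first claim we may assume that $G$ is finite, by Lemma~\ref{lem:split}. Embed $G$ in $U(m)$ and put $Z=U(m)/\mu_p^m$. This closed smooth $G$-manifold is a finite $G$-CW complex \cite{Ill78} with elementary abelian isotropy groups, so $C^*(Z_{hG})\in\Thick(C^*(BE)\mid E\le G)$.

The space $Z_{hG}$ is obtained from $BG$ by passing to a flag bundle and then to the circle bundles of the $p$-th powers of the $m$ tautological line bundles. The Euler classes of these vanish modulo $p$. By the projective bundle theorem and the Gysin sequence, $H^*(Z_{hG})$ is a non-zero free $H^*(BG)$-module. Hence $C^*(Z_{hG})$ is a non-empty sum of shifts of $C^*(BG)$, which proves the first claim.

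For the second, inverting $x$ kills each $C^*(BE)$, and therefore kills $C^*(BG)$.
\end{proof}

\subsection{Finiteness for $C^*(B\cG)$}

It remains to produce enough cohomology classes on $B\cG$. We use two devices going back to Quillen \cite{Qui71}: Chern classes of regular representations, and passage to $p$-th powers in order to extend classes. Compare \cite[Prop.~5.2]{BLO03} and the work of Broto and Kitchloo \cite{BK02}.

\begin{thm}\label{thm:finite}
For any $p$-local compact group $\cG$ there are finitely many maps $BE_j\to B\cG$ such that the induced maps $C^*(B\cG)\to C^*(BE_j)$ satisfy conditions (1) and (2) of Theorem~\ref{thm:descent}.
\end{thm}
\begin{proof}
Let $X$ be the realization of the semisimplicial space of Proposition~\ref{prop:cells}, and put $R=C^*(X)\simeq C^*(B\cG)$. The skeleton $X^{(n)}$ is obtained from $X^{(n-1)}$ by attaching $\Delta^n\times X_n$ along $\partial\Delta^n\times X_n$. So the $R$-module $R$ has a finite filtration with layers $\Sigma^{-n}C^*(X_n)$, where $R$ acts through a vertex map $X_n\to X_0\subseteq X$. By Proposition~\ref{prop:chouinard}, $R$ lies in the thick subcategory generated by the $C^*(BE)$, for the maps $BE\to X_0$ that are injective on fundamental groups. Finitely many of these suffice to build $R$, which gives condition (1). We check (2) for every such map.

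Let $BG$ be a component of $X_0$, and let $\chi_1,\ldots,\chi_r$ be the coordinate characters of the finite index subgroup $T\cong(\Z/p^\infty)^r\subset(S^1)^r$. Consider the complex representation
\[
\Ind_T^G\ \bigotimes_{i=1}^r(1\oplus\chi_i\oplus\cdots\oplus\chi_i^{p-1}).
\]
Its character vanishes outside the normal subgroup $T$, and also on the elements of order $p$ in $T$. It thus restricts to a positive multiple of the regular representation on each $E\le G$. Suitable multiples of these representations define a vector bundle of constant rank $m>0$ on $X_0$. Let $c_1,\ldots,c_m\in H^*(X_0)$ be its Chern classes. Under any map $BE\to X_0$ that is injective on fundamental groups, they pull back to the Chern classes of $m/|E|$ copies of the regular representation of $E$.

We claim that, for some power $q$ of $p$, all the $c_i^q$ extend to $X$. The class $d_0^*c_i-d_1^*c_i\in H^*(X_1)$ vanishes on every elementary abelian subgroup of every component of $X_1$, so it is nilpotent by Proposition~\ref{prop:chouinard}. Hence $d_0^*c_i^q=d_1^*c_i^q$ for large $q$, and $c_i^q$ extends to $X^{(1)}$. Now let $n\ge2$ and let $x\in H^*(X^{(n-1)})$ have even degree. Its pullback to $\partial\Delta^n\times X_n$ has the form $1\times a+s\times b$, where $s$ generates $H^{n-1}(\partial\Delta^n)$. As $s^2=0$, the class $x^p$ pulls back to $1\times a^p$, so $x^p$ extends to $X^{(n)}$ by the Mayer--Vietoris sequence. The claim follows after finitely many steps.

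Let $z_i\in H^*(X)$ extend $c_i^q$. The ring $H^*(BE)$ is finite over the subalgebra generated by the first Chern classes $t_\chi$ of the characters $\chi$ of $E$. Every $\chi$ occurs in the regular representation, so every $t_\chi^q$ is a root of the monic polynomial $u^m-z_1u^{m-1}+\cdots+(-1)^mz_m$. Therefore $H^*(BE)$ is a finitely generated module over the Noetherian subring $k[z_1,\ldots,z_m]$ of $H^*(X)$. In particular, it is a Noetherian $H^*(X)$-module.
\end{proof}

\section{Stratification}\label{sec:strat}

In this section we supply the base of the descent and deduce the main theorem.

\subsection{Elementary abelian groups}

The following result is due to Benson, Iyengar, and Krause \cite[Thm.~11.6]{BIK12}. The proof below first treats a torus by the method of residue fields, as in \cite{Nee11,DS16}, and then follows Mathew's idea \cite{Mat15} of comparing $E$ with a torus containing it.

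\begin{prop}[Benson--Iyengar--Krause]\label{prop:elementary}
The category $\Mod_{C^*(BE)}$ is canonically costratified.
\end{prop}
\begin{proof}
Write $E=\mu_p^r\subset\bT=(S^1)^r$, and put $Q=C^*(B\bT)$ and $A=C^*(BE)$. The ring $\pi_*Q$ is polynomial on classes of even degree. It is a subring of $\pi_*A$ containing all $p$-th powers, and $\pi_*A$ is finite over it. Fix a prime $\fq$ of $\pi_*A$. It is the only prime over $\fp=\fq\cap\pi_*Q$.

Choose elements $y=(y_1,\ldots,y_d)$ of $\pi_*Q$ that form a regular system of parameters of the graded regular local ring $\pi_*Q_{\fp}$. The homotopy of $K=Q_{\fp}\mm y$ is then the graded residue field $\kappa$ at $\fp$.

\emph{Step 1: $K$ is a minimal $Q$-module.} Multiplication by $y_i$ on $Q\mm y_i$ vanishes on the bottom cell, so it comes from a class in $\pi_{2|y_i|+1}(Q\mm y_i)=0$. Hence each $y_i$ acts by a null map on $K$, and so on any module $H=\Hom_Q(K,N)$. Moreover, $H$ is $\fp$-local. It follows that $\pi_*H$ is a $\kappa$-vector space, and that every map $\Sigma^nQ\to H$ extends over $\Sigma^nQ_{\fp}$ and then, one $y_i$ at a time, over $\Sigma^nK$. Any basis of $\pi_*H$ thus exhibits $H$ as a sum of shifts of $K$.

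If $H\not\simeq0$, apply this to a product of shifts of $H$, which is again of the form $\Hom_Q(K,-)$. Taking the product large enough, we obtain any prescribed sum of shifts of $K$ as a retract. In particular, $\Hom_Q(K,N')\in\Coloc(H)\subseteq\Coloc(N)$ for all $N'$.

\emph{Step 2: $\Coloc(N)=\Coloc(\Hom_Q(A,N))$ for every $A$-module $N$.} By the Eilenberg--Moore theorem,
\[
A\otimes_QA\simeq C^*(BE\times_{B\bT}BE)\simeq C^*(BE\times\bT/E),
\]
and the multiplication $A\otimes_QA\to A$ is restriction to $BE\times\{1\}$. Since $\bT/E$ is a connected finite complex, its cells give a finite filtration of $A\otimes_QA$ by shifts of $A$ in $\Mod_{A\otimes_QA}$. So $A$ and $A\otimes_QA$ generate the same localizing subcategory of $\Mod_{A\otimes_QA}$. Now apply $\Hom_A(-,N)$, formed over the first tensor factor and regarded as an $A$-module through the second. This functor turns colimits into limits, and sends the two modules to $N$ and $\Hom_Q(A,N)$, respectively.

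\emph{Step 3: $A\otimes_QK$ is a minimal $A$-module.} Suppose that $\Hom_A(A\otimes_QK,N)\simeq\Hom_Q(K,N)$ is non-zero, and let $H'=\Hom_A(A\otimes_QK,N')$. Step 1 gives $H'\in\Coloc(N)$ in $\Mod_Q$. Applying $\Hom_Q(A,-)$ and using Step 2 twice, we get
\[
H'\in\Coloc(\Hom_Q(A,H'))\subseteq\Coloc(\Hom_Q(A,N))=\Coloc(N)
\]
in $\Mod_A$. Furthermore, \eqref{eq:generators} and Lemma~\ref{lem:basechange} give
\[
\Loc(A\otimes_QK)=\Loc(A\otimes_Q\Gamma_{\fp}Q)=\Loc(\Gamma_{\fq}A).
\]
So $A\otimes_QK$ is non-zero, hence minimal. By Lemma~\ref{lem:minimal}(2), $\Gamma_{\fq}A$ is minimal as well, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{thm}\label{thm:main}
For any $p$-local compact group $\cG$, the ring $H^*(B\cG)$ is Noetherian, and $\Mod_{C^*(B\cG)}$ is canonically stratified and costratified.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:descent} to the maps $C^*(B\cG)\to C^*(BE_j)$ of Theorem~\ref{thm:finite}. The categories $\Mod_{C^*(BE_j)}$ are canonically costratified by Proposition~\ref{prop:elementary}.
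\end{proof}

The classification results of \cite{BCHV19} now follow, as they do there, from \cite[Thms.~4.2, 6.1, and 6.3]{BIK11a} and \cite[Cor.~9.2]{BIK12}.

\begin{cor}
The subsets of $\Spec^h(H^*(B\cG))$ parametrize both the localizing and the colocalizing subcategories of $\Mod_{C^*(B\cG)}$. The specialization closed subsets parametrize the thick subcategories of compact modules, and every smashing localizing subcategory is generated by compact modules.
\end{cor}

\end{document}
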